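\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\hN{\widehat{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{A weaker degree condition for a bigraph to be super-cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(X,Y)$-bigraph is \emph{super-cyclic} if every subset of $X$ with at least three elements is the intersection of $X$ with some cycle. Kostochka, Lavrov, Luo and Zirlin conjectured that two necessary conditions for this property are sufficient. They proved this when all vertices of $X$ have degree at least $\max\{|X|,\frac{|Y|+10}{4}\}$. We prove it when these degrees are at least $\max\{|X|-1,\frac{|Y|}{6}+200\}$. This gives the corresponding bound for super-pancyclic hypergraphs.

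We also show, for every $k\ge4$, that if the degrees are at least $\max\{|X|+k-4,\frac{|Y|+(k-1)^2}{k}\}$, then a counterexample to the conjecture must already fail on a subset of $X$ with at most $(k-1)(k-3)$ elements. The full conjecture remains open.
\end{abstract}

\section{Introduction}

\subsection{Cycles covering one part of a bipartite graph}

An \emph{$(X,Y)$-bigraph} is a bipartite graph with ordered parts $X$ and $Y$. We write $\cG(n,m,\delta)$ for the family of $(X,Y)$-bigraphs in which $|X|=n$, $|Y|=m$, and all vertices of $X$ have degree at least the integer $\delta$. A cycle $C$ is \emph{based on} the set $V(C)\cap X$.

Suppose $G\in\cG(n,m,\delta)$ and $\delta\ge n\ge2$. Jackson~\cite{jackson} showed that $G$ has a cycle based on $X$ if $m\le 2\delta-2$. Connectivity allows larger $m$. The bound $m\le3\delta-5$ suffices for $2$-connected graphs~\cite{KLZ}, and $m\le 4\delta-10$ suffices for $3$-connected graphs~\cite{KLLZ3}. Gao~\cite{gao} recently proved that $m<(k+1)\delta-k^2$ suffices for $k$-connected graphs, for all $k\ge3$.

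These are also results on hypergraphs. The \emph{incidence graph} of a hypergraph $\cH$ is the $(V(\cH),E(\cH))$-bigraph joining each vertex to the edges containing it. Its cycles based on a set $A$ are the \emph{Berge cycles} of $\cH$ with base vertex set $A$.

\subsection{Super-cyclic bigraphs and super-pancyclic hypergraphs}

An $(X,Y)$-bigraph $G$ is \emph{$j$-cyclic} if it has a cycle based on each $j$-element subset of $X$. It is \emph{super-cyclic} if it is $j$-cyclic for all $j\ge3$. A hypergraph is \emph{super-pancyclic} if its incidence graph is super-cyclic.

For $A\subseteq X$, let $\hN(A)$ be the set of vertices with at least two neighbors in $A$. Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ} observed that in a super-cyclic bigraph,
\begin{equation}\label{snp}
|\hN(A)|\ge|A| \text{ and } G[A\cup\hN(A)] \text{ is $2$-connected, for all $A\subseteq X$ with $|A|\ge3$.}
\end{equation}

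\begin{conj}[\cite{KLLZ}]\label{conj}
Every bigraph satisfying~\eqref{snp} is super-cyclic.
\end{conj}

The following was proved for $j\le6$ in~\cite{KLLZ}, and for $j=7$ by Chen, Lavrov, Ma, Su and Vandenbussche~\cite{CLMSV}.

\begin{thm}[\cite{KLLZ,CLMSV}]\label{small}
Every bigraph satisfying~\eqref{snp} is $j$-cyclic for $3\le j\le7$.
\end{thm}

If $|\hN(A)|\ge|A|$ also holds for pairs, then $X$ can be covered by disjoint cycles~\cite{BGJNP}. Kostochka, Luo and Zirlin~\cite{KLZ} proved the conclusion of Conjecture~\ref{conj} for $\delta\ge\max\{n,\frac{m+5}{3}\}$. To our knowledge, the best degree bound so far is the main theorem of~\cite{KLLZ}.

\begin{thm}[\cite{KLLZ}]\label{old}
If $G\in\cG(n,m,\delta)$ satisfies~\eqref{snp} and $\delta\ge\max\{n,\frac{m+10}{4}\}$, then $G$ is super-cyclic.
\end{thm}

Gao's theorem does not apply here, since~\eqref{snp} does not force high connectivity. Our main result lowers both terms in Theorem~\ref{old}.

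\begin{thm}\label{main}
If $G\in\cG(n,m,\delta)$ satisfies~\eqref{snp} and $\delta\ge\max\{n-1,\frac m6+200\}$, then $G$ is super-cyclic.
\end{thm}

\begin{cor}[Hypergraph version of Theorem~\ref{main}]
A hypergraph with $n$ vertices, $m$ edges and minimum degree at least $\max\{n-1,\frac m6+200\}$ is super-pancyclic if and only if its incidence graph satisfies~\eqref{snp}.
\end{cor}

The constant $200$ is not optimized. Theorem~\ref{main} allows larger $m$ than Theorem~\ref{old} once $\delta\ge596$. For an arbitrary ratio $m/\delta$, we show that only small sets can be obstacles.

\begin{thm}\label{local}
Let $k\ge4$ and $\delta\ge\max\{n+k-4,\frac{m+(k-1)^2}{k}\}$. If $G\in\cG(n,m,\delta)$ satisfies~\eqref{snp} and is $j$-cyclic for $3\le j\le(k-1)(k-3)$, then $G$ is super-cyclic.
\end{thm}

For $k=4$ this gives Theorem~\ref{old} with $m+9$ in place of $m+10$, by a short proof. For the small sets that arise in Theorem~\ref{main}, we need cycles in which prescribed pairs of vertices are consecutive.

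\begin{thm}\label{pairs}
Let $G$ satisfy~\eqref{snp}, let $A\subseteq X$, and let $M$ be a set of disjoint pairs of vertices of $A$ with $3\le|A|-|M|\le5$. Let $G+M$ be obtained by adding these pairs as edges. Then $G+M$ has a cycle $C$ with $V(C)\cap X=A$ and $M\subseteq E(C)$.
\end{thm}

We do not prove Conjecture~\ref{conj}, and replacing $6$ in Theorem~\ref{main} by arbitrarily large constants is equivalent to proving it. Indeed, attaching $\delta$ new leaves to each vertex of $X$ affects neither~\eqref{snp} nor the cycles. So a bound of the form $\delta\ge\max\{n,\frac mk+c\}$ implies the conjecture for $|X|\le k-1$. Already $k=9$ would settle the case $|X|=8$, which as far as we know is open.

Adapting the terminology of~\cite{KLLZ}, we call an $(X,Y)$-bigraph with $|X|\ge3$ \emph{critical} if
\begin{enumerate}
\item[(a)] it satisfies~\eqref{snp} and has no cycle based on $X$, and
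\item[(b)] it has a cycle based on each proper subset of $X$ with at least three elements.
\end{enumerate}
Unlike~\cite{KLLZ}, we allow $\hN(X)\ne Y$. If $G$ is a counterexample to Conjecture~\ref{conj}, then $G[X'\cup Y]$ is critical for some $X'\subseteq X$. A critical bigraph is \emph{saturated} if adding any missing edge between $X$ and $Y$ creates a cycle based on $X$. Adding edges preserves~\eqref{snp} and (b), so every critical bigraph is a spanning subgraph of a saturated one.

We write $u\sim v$ for adjacency in $G$. For a subgraph $H$, let $Y(H)=V(H)\cap Y$ and $d_H(v)=|N(v)\cap V(H)|$. We often use, without comment, that~\eqref{snp} gives a $6$-cycle based on any three vertices of $X$.

Section~\ref{sec:critical} treats critical bigraphs and proves Theorem~\ref{local}. Section~\ref{sec:pairs} proves Theorem~\ref{pairs}, and Section~\ref{sec:paths} proves a lemma on path covers. These are combined in Section~\ref{sec:main} to prove Theorem~\ref{main}.

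\section{Properties of critical bigraphs}\label{sec:critical}

In this section $G\in\cG(n,m,\delta)$ is critical. By Theorem~\ref{small}, $n\ge8$.

For each $x\in X$, fix an oriented cycle $C_x$ based on $X-x$ that contains as many neighbors of $x$ as possible. Fix also a maximum matching $M_x$ between $N(x)-V(C_x)$ and $X-x$. Put
\[
T_x=(N(x)\cap V(C_x))\cup(V(M_x)\cap X),\qquad t(x)=|T_x|,\qquad t=\max_{x\in X}t(x).
\]
For $u\in V(C_x)$, let $u^+$ be the successor of $u$ on $C_x$, and let $a(u)$ be the first vertex of $X$ strictly after $u$. Put $A_x=\{x\}\cup\{a(u):u\in T_x\}$.

The first two lemmas are essentially in~\cite[Section 6]{KLLZ}, and the successor argument goes back to Chv\'atal and Erd\H{o}s~\cite{CE}. We include proofs because our setting is slightly different.

\begin{lemma}\label{succ}
We have $|A_x|=t(x)+1$ and $\hN(A_x)\subseteq Y(C_x)-\{u^+:u\in T_x\cap X\}$.
\end{lemma}

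\begin{proof}
Write $C=C_x$. For $u\in T_x\cap Y$, let $F_u$ be the edge $ux$. For $u\in T_x\cap X$, let $F_u$ be the path $uw_ux$, where $uw_u\in M_x$. If a path contains $X$ and has both ends in $X$, then its ends have no common neighbor outside the path.

Apply this to the path that follows $C$ forward from $a(u)$ to $u$ and then follows $F_u$. If $u\in X$, this path omits $u^+$, so $u^+\not\sim x$. Hence the vertices $a(u)$ are distinct. Also $w_u\not\sim a(u)$, since otherwise replacing $u^+$ by $w_u$ would contradict the choice of $C$. So for every $u\in T_x$, the vertices $x$ and $a(u)$ have no common neighbor outside $C$.

Now let $u,v\in T_x$ be distinct. Follow $C$ forward from $a(u)$ to $v$, then $F_v$ and $F_u$ to $u$, and then $C$ backward to $a(v)$. This path contains $X$. Its vertices in $Y-V(C)$ are adjacent to $x$, and hence not to its ends. So all common neighbors of $a(u)$ and $a(v)$ lie on $C$. If $u\in X$, then the path omits $u^+$, so $u^+\not\sim a(v)$.
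\end{proof}

\begin{lemma}\label{tbound}
For every $x\in X$, $t(x)\le n-3$.
\end{lemma}

\begin{proof}
Suppose $t(x)\ge n-2$. By~\eqref{snp} and Lemma~\ref{succ}, $t(x)+1\le n-1-|T_x\cap X|$. So $T_x=Y(C_x)-y$ for some $y$. Let $u,v$ be the neighbors of $y$ on $C_x$. Lemma~\ref{succ}, applied to both orientations, shows that $\hN(X-u)$ and $\hN(X-v)$ lie in $Y(C_x)$.

Since $|\hN(X)|\ge n$, some $w\in\hN(X)$ is outside $C_x$, and then $N(w)=\{u,v\}$. Replacing $y$ by $w$ gives another valid choice of $C_x$. Lemma~\ref{succ} for both cycles gives $\hN(X-u)\subseteq Y(C_x)-y$. This set has only $n-2$ elements, contradicting~\eqref{snp}.
\end{proof}

The next lemma lets us bound the degree of a vertex on the cycles that omit \emph{other} vertices. It replaces the analysis of crossings in~\cite{KLLZ}.

\begin{lemma}\label{cover}
For every $x\in X$ there are $R_x\subseteq N(x)$ and $D_x\subseteq X-x$ such that $|R_x|+|D_x|=t(x)$, $|R_x|\ge2$, and $N(y)\subseteq D_x\cup\{x\}$ for all $y\in N(x)-R_x$. Moreover, $d_{C_v}(x)\le t(x)$ for all $v\in X$.
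\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, the edges between $N(x)-V(C_x)$ and $X-x$ have a vertex cover of size $|M_x|$. Adding $N(x)\cap V(C_x)$ gives a cover of size $t(x)$ of all edges between $N(x)$ and $X-x$. Let $R_x$ and $D_x$ be its parts in $Y$ and in $X$. By Lemma~\ref{tbound}, there are two vertices $u,u'\in X-x-D_x$. Both neighbors of $x$ on a cycle based on $\{x,u,u'\}$ lie in $R_x$.

The last assertion is clear for $v=x$. If $v\ne x$, then $C_v-x$ is a path with $n-1$ vertices in $Y$ and $n-2$ in $X$. Any $n-2$ of its vertices in $Y$ can be matched along this path. So there is a matching of size $\min\{d_{C_v}(x),n-2\}$ between $N(x)$ and $X-x$. Its size is at most that of the cover, which is $t(x)\le n-3$.
\end{proof}

\begin{lemma}\label{middle}
We have $m\ge n-1+(t+1)(\delta-t)$. In particular, if $k-1\le t\le\delta-k+1$, then $m>k\delta-(k-1)^2$.
\end{lemma}

\begin{proof}
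Choose $x$ with $t(x)=t$. By Lemma~\ref{cover}, each of the $t+1$ vertices of $A_x$ has at least $\delta-t$ neighbors outside $C_x$. These sets of neighbors are disjoint by Lemma~\ref{succ}, which proves the first bound.

As $n-1>t$, it follows that $m>(t+1)\delta-t^2$. This function of $t$ is concave, and it equals $k\delta-(k-1)^2$ at both $t=k-1$ and $t=\delta-k+1$.
\end{proof}

\begin{lemma}\label{lowt}
If $k\ge4$, $t\le k-2$ and $n>(k-1)(k-3)$, then $m>k\delta-(k-1)^2$.
\end{lemma}

\begin{proof}
Join $u,v\in X$ if $u\in D_v$ and $v\in D_u$. The resulting graph has maximum degree at most $k-4$, so it has an independent set of size $k$. The sets $N(v)-R_v$, for $v$ in this independent set, are disjoint. Thus $m\ge k(\delta-k+2)=k\delta-(k-1)^2+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
If the theorem fails, then after deleting vertices of $X$ it fails for a critical bigraph. For this bigraph $n>(k-1)(k-3)$, and $t\le n-3\le\delta-k+1$. Lemma~\ref{middle} or Lemma~\ref{lowt} gives $m>k\delta-(k-1)^2$, a contradiction.
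\end{proof}

\section{Cycles through prescribed pairs}\label{sec:pairs}

We prove Theorem~\ref{pairs} by induction on $|M|$, using rotations in the manner of P\'osa~\cite{posa}. The case $M=\emptyset$ follows from Theorem~\ref{small}.

Let $pq\in M$, and suppose that the required cycle does not exist. Apply the induction hypothesis to $A-p$ and $M-pq$, and delete $q$ from the resulting cycle. We obtain a path
\[
P=\alpha\,a_1b_1\,z_1\,a_2b_2\,z_2\cdots z_{\ell-1}\,a_\ell b_\ell\,\beta,\qquad 2\le\ell\le4,
\]
where $\alpha,\beta\in N(q)$ and $Z=\{z_1,\dots,z_{\ell-1}\}\subseteq Y$. For each $h$, either $a_hb_h\in M$, or $a_h=b_h$ is a single vertex of $A$ that we write twice. In this section $u\dots v$ denotes the subpath of $P$ from $u$ to $v$, in either direction.

A \emph{route} is a path in $G+M$ that starts in $N(q)$, contains the edges of $M-pq$, and meets $X$ in exactly $A-\{p,q\}$. It is \emph{complete} if it ends in $N(p)$. A complete route extends to the required cycle, so there is none. In particular, $\alpha,\beta\notin N(p)$. Reversing $P$ if necessary, we assume that
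\begin{equation}\label{wlog}
a_1\not\sim\beta\quad\text{or}\quad b_\ell\sim\alpha.
\end{equation}
A \emph{tip} is a vertex of $X$ that ends a route whose vertices in $Y$ all lie in $Z\cup\{\alpha,\beta\}$.

\begin{claim}\label{tips}
\begin{enumerate}
\item[(i)] The vertices $a_1$ and $b_\ell$ are tips. If $z_h\sim a_1$, then $b_h$ is a tip. If $z_h\sim b_\ell$, then $a_{h+1}$ is a tip.
\item[(ii)] If $c$ is a tip, then $N(c)\cap N(p)\subseteq Z$.
\item[(iii)] If $z_h\sim p$, then $N(a_1)\cap N(a_{h+1})\subseteq Z$.
\item[(iv)] If $g<h$, $z_g,z_h\in N(p)$ and $z_g\sim b_\ell$, then $N(a_{g+1})\cap N(a_{h+1})\subseteq Z$.
\end{enumerate}
\end{claim}

\begin{proof}
For (i), use the routes $\beta b_\ell\dots a_1$, \ $\alpha a_1\dots b_\ell$, \ $\beta b_\ell\dots a_{h+1}z_ha_1\dots b_h$ and $\alpha a_1\dots b_hz_hb_\ell\dots a_{h+1}$.

In the other parts, suppose $w\notin Z$ is a common neighbor. In (ii), $w\notin\{\alpha,\beta\}$, so $w$ completes a route ending at $c$. In (iii), the route $\beta b_\ell\dots a_{h+1}wa_1\dots b_hz_h$ is complete if $w\ne\beta$. If $w=\beta$, then~\eqref{wlog} lets us start it with $\alpha$ instead. In (iv), $w\neq\alpha$ by (iii), and the route $\alpha a_1\dots b_gz_gb_\ell\dots a_{h+1}wa_{g+1}\dots b_hz_h$ is complete.
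\end{proof}

By Claim~\ref{tips}(ii), a cycle based on $\{p,a_1,b_\ell\}$ gives indices $i\ne j$ with
\[
z_i\in N(p)\cap N(a_1),\qquad z_j\in N(p)\cap N(b_\ell).
\]
Let $A'=\{p,a_1\}\cup\{a_{h+1}:z_h\in N(p)\cap N(b_\ell)\}$. By Claim~\ref{tips}, $\hN(A')\subseteq Z$, so $3\le|A'|\le\ell-1\le3$. Therefore
\begin{equation}\label{thin}
\ell=4,\qquad N(p)\cap N(b_4)=\{z_j\},\qquad \hN(\{p,a_1,a_{j+1}\})=Z.
\end{equation}
Define $k$ by $\{i,j,k\}=\{1,2,3\}$.

\begin{claim}\label{thinfacts}
\begin{enumerate}
\item[(i)] Every $c\in X-\{p,b_4\}$ has a neighbor in $N(p)-z_j$. So if $z_k\not\sim p$, then every tip other than $b_4$ is adjacent to $z_i$.
\item[(ii)] If $z_h\sim p$, then $\alpha$ or $z_k$ lies in $(N(b_h)\cap N(b_4))-N(p)$.
\end{enumerate}
\end{claim}

\begin{proof}
By~\eqref{thin}, a cycle based on $\{p,b_4,c\}$ has the form $pz_jb_4ycy'p$ with $y\not\sim p$. The vertex $y'$ gives (i). For (ii), take $c=b_h$. Then $y\notin\{z_i,z_j\}$. If also $y\notin\{\alpha,z_k\}$, then $\alpha a_1\dots b_hyb_4\dots a_{h+1}z_h$ is a complete route.
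\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
We obtain a contradiction in each of two cases.

\textbf{Case 1:} $z_k\sim p$ or $z_k\not\sim b_4$. By Claim~\ref{thinfacts}(ii), $\alpha\sim b_h$ whenever $z_h\sim p$. If $g<h$ and $z_g,z_h\in N(p)$, then $z_h\not\sim a_1$, since otherwise the route
\[
\beta b_4\dots a_{h+1}\,z_h\,a_1\dots b_g\,\alpha\,b_h\dots a_{g+1}\,z_g
\]
is complete. Hence $i<j$ and $N(p)\cap N(a_1)=\{z_i\}$.

For $c\in X-\{p,a_1\}$, a cycle based on $\{p,a_1,c\}$ now shows that $c$ has a neighbor in $N(p)-z_i$ and a neighbor in $N(a_1)-N(p)$. For $c\in\{a_{i+1},a_{j+1}\}$, the latter neighbor is $z_k$ by Claim~\ref{tips}(iii). So $z_k\not\sim p$, and $z_k$ is adjacent to all of $a_1,a_2,a_3,a_4$. In particular $b_k$ is a tip, so $z_i$ is adjacent to both $b_i$ and $b_k$.

Define $h$ by $\{h,j\}=\{2,3\}$, so that $\{1,h\}=\{i,k\}$. Let $y$ be a neighbor of $a_j$ in $N(p)-z_i$. Then the following route is complete:
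\[
\beta\,b_4a_4\,z_k\,a_hb_h\,z_i\,b_1a_1\,\alpha\,b_ja_j\,y.
\]

\textbf{Case 2:} $z_k\not\sim p$ and $z_k\sim b_4$. By~\eqref{thin}, $z_k$ is also adjacent to $a_1$ and $a_{j+1}$. So $b_i,b_k,a_{j+1},a_{k+1}$ are tips, and Claim~\ref{thinfacts}(i) applies to them. One of the following routes shows that $a_{i+1}$ is a tip:
\begin{align*}
&\alpha\,a_1\dots b_k\,z_i\,b_i\dots a_{k+1}\,z_k\,b_4\dots a_{i+1} &&\text{if } k<i,\\
&\alpha\,a_1b_1\,z_1\,a_3b_3\,z_3\,a_4b_4\,z_2\,b_2a_2 &&\text{if } i=1,\\
&\alpha\,a_1b_1\,z_1\,b_4a_4\,z_3\,a_2b_2\,z_2\,b_3a_3 &&\text{if } (i,j,k)=(2,1,3).
\end{align*}
By~\eqref{snp}, some $w\notin Z$ has two neighbors in $\{p,a_1,a_{i+1},a_{j+1}\}$. By Claim~\ref{tips}, it is adjacent to $a_{i+1}$ and $a_{j+1}$ but not to $p$ or $a_1$, and $i<j$. In particular, $w\ne\alpha$.

Suppose $b_i\sim z_j$, and let $y$ be a neighbor of $b_j$ in $N(p)-z_j$. Then the route
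\[
\alpha\,a_1\dots b_i\,z_j\,b_4\dots a_{j+1}\,w\,a_{i+1}\dots b_j\,y
\]
is complete. So $b_i\not\sim z_j$. For every other tip $c$, a cycle based on $\{p,b_i,c\}$ then shows that $c\sim z_j$.

We claim that $b_j$ is a tip. If $i=2$, this follows from $a_1\sim z_j$. If $i=1$, then $a_2$ and $a_3$ are tips, so $a_j\sim z_j$. According as $j=2$ or $j=3$, we use the route
\[
\alpha\,a_1b_1\,z_1\,a_3b_3\,z_3\,a_4b_4\,z_2\,a_2b_2\qquad\text{or}\qquad
\alpha\,a_1b_1\,z_1\,a_2b_2\,z_2\,b_4a_4\,z_3\,a_3b_3.
\]
Hence $b_j\sim z_i$, and the route $\alpha a_1\dots b_i\,z_i\,b_j\dots a_{i+1}\,w\,a_{j+1}\dots b_4\,z_j$ is complete.
\end{proof}

\begin{cor}\label{sparse}
If $G\in\cG(n,m,\delta)$ is critical and $t\le4$, then $m\ge6\delta-210$.
\end{cor}

\begin{proof}
By Lemma~\ref{lowt} with $k=6$, we may assume that $8\le n\le15$. Let $\Gamma$ be the graph on $X$ in which two vertices are adjacent if they have at least $15$ common neighbors in $G$. If $\Gamma$ has six independent vertices, then $m\ge6\delta-14\binom62=6\delta-210$.

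Otherwise, partition $X$ into as few paths of $\Gamma$ as possible. Taking one end of each gives an independent set, so there are at most five paths. By splitting paths, we may assume that there are three, four or five. Let $A$ be the set of their ends, and let $M$ pair the two ends of each nontrivial path.

Take the cycle given by Theorem~\ref{pairs}, and replace each edge of $M$ by its path in $\Gamma$. Then replace the edges of $\Gamma$, one at a time, by paths through unused common neighbors. This is possible because only $n\le15$ vertices of $Y$ are needed in total. The result is a cycle of $G$ based on $X$, a contradiction.
\end{proof}

\section{Path covers}\label{sec:paths}

A \emph{path cover} of an $(X,Y)$-bigraph $H$ is a family of disjoint paths that have their ends in $X$ and together contain $X$. One-vertex paths are allowed and are called \emph{trivial}. Let $\nu(H)$ be the largest number of vertices of $Y$ in a path cover, so that the least number of paths is $|X|-\nu(H)$. Put
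\[
\tau(H)=\min_{A\subseteq X}\bigl(|X-A|+|\hN(A)|\bigr).
\]
A conjecture of Lavrov and Vandenbussche~\cite{LV} amounts to $\nu(H)\ge\tau(H)$. We need the following case, in which $|X|$ is unrestricted.

\begin{lemma}\label{paths}
Every bigraph $H$ satisfies $\nu(H)\ge\min\{\tau(H),5\}$.
\end{lemma}

\begin{proof}
Let $H$ be a counterexample with $|X|$ minimum, and write $\nu=\nu(H)$. Then $\nu\le4$ and $\nu<\tau(H)$. Call a path cover \emph{best} if it has $\nu$ vertices in $Y$ and, subject to this, the fewest trivial paths. Fix a best cover $F$. We first show that it has no trivial path.

Suppose $u$ is a trivial path of a best cover, and let $y\in N(u)$. There are two kinds of \emph{move at $u$}.
\begin{itemize}
\item Suppose $y$ lies on the cover, between $v$ and $v'$. We may replace the edge $yv$ by $yu$. Since the cover is best, $v$ must become trivial. The same holds for $v'$, so the path containing $y$ is $vyv'$. We call $y$ the \emph{center} of this path and of the move.
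\item Suppose $y$ is not on the cover, and let $c\in N(y)-u$. By the maximality of $\nu$, $c$ is the middle vertex of a subpath $vzcz'v'$ of the cover. We may delete $z$ and add the path $uyc$. Again $v$ must become trivial, and likewise for $v'$. So the path containing $c$ is $vzcz'v'$, and we call $c$ the center.
\end{itemize}
A move yields a best cover. It exchanges $u$ with an end of a short path, and keeps the center of that path.

Suppose $x$ is a trivial path of $F$. Consider all sequences of moves in which the first move is at $x$, and each later move is at the vertex just made trivial. Let $U\subseteq X$ and $S\subseteq Y$ be the sets of centers of these moves. Let $F_0$ consist of the paths of $F$ with centers in $U\cup S$, and let $I$ consist of $x$ and the ends of these paths.

Every vertex of $I-x$ is made trivial by some sequence, since when a center is first used, either end of its path may be released. By the description of moves, it follows that
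\begin{equation}\label{crown}
\text{if $u\in I$ and $y\in N(u)-S$, then $N(y)\subseteq U\cup\{u\}$.}
\end{equation}
Let $H'=H-I-U-S$. By~\eqref{crown}, every path cover of $H'$ is disjoint from $F_0$, so $\nu\ge\nu(H')+2|U|+|S|$. Adding $I$ to a set attaining $\tau(H')$ shows, again by~\eqref{crown}, that $\tau(H)\le\tau(H')+|U|+|S|$. So $H'$ is a smaller counterexample, a contradiction.

Thus $F$ consists of $r$ nontrivial paths, where $r\le\nu$ and $|X|=\nu+r\le8$. Since $\nu<\tau(H)\le|X|-1$, we have $r\ge2$.

Suppose $|X|\le7$. Add to $Y$ a set of $r-1$ new vertices adjacent to all of $X$. Since $\tau(H)\ge|X|-r+1$, we now have $|\hN(A)|\ge|A|$ whenever $|A|\ge2$. In particular, any two vertices of $X$ have two common neighbors, and~\eqref{snp} follows. Theorem~\ref{small} gives a cycle based on $X$. Delete its new vertices, or one vertex of $Y$ if it has none. This leaves a path cover of $H$ with at most $r-1$ paths, a contradiction.

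So $|X|=8$, and $F$ consists of four paths of the form $vyv'$. No vertex outside a best cover has neighbors on two of its paths. For each path $vyv'$, select $v$ if some vertex outside $F$ is adjacent to both $v$ and $v'$, and select $y$ otherwise. In the first case $y$ can be replaced in $F$, so $N(y)=\{v,v'\}$. If $A$ is the set of unselected vertices of $X$, then all vertices of $\hN(A)$ are selected. Hence $\tau(H)\le4=\nu$, a contradiction.
\end{proof}

\section{Bigraphs with high minimum degree}\label{sec:main}

\subsection{Properties of smallest counterexamples}

Suppose Theorem~\ref{main} is false. Deleting vertices of $X$ and adding edges preserve its hypotheses. So there is a saturated critical $G\in\cG(n,m,\delta)$ with $\delta\ge n-1$ and $m\le6\delta-1200$.

Corollary~\ref{sparse} gives $t\ge5$, and then Lemma~\ref{middle} with $k=6$ gives $t\ge\delta-4$. Together with Lemma~\ref{tbound}, this yields
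\begin{equation}\label{range}
n-5\le t\le n-3\qquad\text{and}\qquad n-1\le\delta\le n+1.
\end{equation}
By Lemma~\ref{middle}, $3n-9\le m\le6(n+1)-1200$, so $n\ge395$.

Fix $x$ with $t(x)=t$, and write $C=C_x$ and $A=A_x$. Then $|A|\ge n-4$ and $\hN(A)\subseteq Y(C)$. The number of nonadjacent pairs in $A\times Y(C)$ is
\begin{equation}\label{missing}
\sum_{a\in A}(n-1-d_C(a))\le\sum_{a\in A}|N(a)-V(C)|\le m-(n-1)<5n.
\end{equation}

We use saturation through a closure argument of Bondy--Chv\'atal type~\cite{BC}.

\begin{lemma}\label{closure}
Let $v\in X$ and $y\in Y$ be nonadjacent, and let $h=n-d(y)$. Then $v$ has at most $h$ neighbors of degree at least $h+2$.
\end{lemma}

\begin{proof}
Since $G$ is saturated, it has a path $P=yx_1y_1x_2\cdots y_{n-1}x_n$ with $x_n=v$. Let $i<n$. If $v\sim y_i$, or if $v$ and $x_i$ have a common neighbor outside $P$, then $y\not\sim x_{i+1}$, as there is no cycle based on $X$. So $v$ has at most $h$ neighbors on $P$, and each of its other neighbors has degree at most $h+1$.
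\end{proof}

Call $y\in Y$ \emph{big} if $d(y)\ge\frac n2+1$, and \emph{small} otherwise. Let $B$ be the set of big vertices and $b=|B|$. Let $W$ be the set of vertices of $X$ adjacent to all of $B$, and let $L=X-W$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item[(i)] $B\subseteq Y(C)$ and $n-11\le b\le n-3$. In particular, $C$ has at most $10$ small vertices.
\item[(ii)] $|L|\le14$, and each vertex of $L$ has at most $14$ big neighbors.
\item[(iii)] Each small vertex has degree at most $15$.
\end{enumerate}
\end{lemma}

\begin{proof}
A small vertex has more than $\frac n2-5$ non-neighbors in $A$. So by~\eqref{missing}, $C$ has at most $10$ small vertices and at least $n-11$ big ones. By Lemma~\ref{closure}, a vertex of $L$ has at most $\frac n2-1$ big neighbors, and hence at least $\frac n2-10$ non-neighbors in $Y(C)$. So~\eqref{missing} gives $|L\cap A|\le10$, and $|L|\le14$. Thus every big vertex has degree at least $n-14$, and a second application of Lemma~\ref{closure} proves (ii).

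Next, $B\subseteq\hN(A)\subseteq Y(C)$. For $w\in W$, Lemma~\ref{cover} gives $b\le d_C(w)\le t\le n-3$. This proves (i).

A small vertex $y$ has a non-neighbor in $W$. If $d(y)\ge16$, then Lemma~\ref{closure} gives $b\le n-d(y)\le n-16$, contradicting (i).
\end{proof}

It remains to understand the case $L\ne\emptyset$. A \emph{frame} is a family of disjoint paths such that
\begin{itemize}
\item each path starts in $B$, meets $X$, and ends either in $B$ (a \emph{closed} path) or in $X$ (an \emph{open} path);
\item together the paths contain $L$ and at least $n-b$ small vertices.
\end{itemize}
A small vertex of a frame that is not on $C$ is not in $\hN(A)$, so on its path it is next to one of the at most four vertices of $X-A$. Hence a frame has at most $8$ small vertices outside $C$, and at most $18$ in all.

We can \emph{reduce} a frame by deleting every vertex of $W$ that lies between two big vertices, and then discarding one-vertex paths. This keeps the number of open paths and does not lengthen them. A reduced frame with at most one open path has at most $14+2\cdot18+1=51$ vertices in $X$, and hence at most $102$ big vertices.

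\begin{lemma}\label{noclosed}
Every frame has an open path.
\end{lemma}

\begin{proof}
Suppose a reduced frame has no open path, and has $f\le51$ vertices in $X$. Add the unused big vertices as one-vertex paths. The paths now contain at least $n$ vertices of $Y$, and each has one more vertex in $Y$ than in $X$. So there are at least $n-f$ paths, of which at most $f\le n-f$ meet $X$.

Keep exactly $n-f$ paths, including all those that meet $X$. The $n-f$ uncovered vertices of $X$ lie in $W$, so they join these paths into a cycle based on $X$, a contradiction.
\end{proof}

Suppose now that $L\ne\emptyset$. Saturation, applied to a nonadjacent pair in $B\times L$, gives a path from $B$ to $L$ that contains $X$. This path has $n$ vertices in $Y$, so it is a frame. Among all frames with exactly one open path, choose a reduced frame $\cF$ whose open path is as short as possible.

Let $W_0=X-V(\cF)\subseteq W$. A small vertex outside $\cF$ is \emph{fresh}. A vertex $v\in L$ is \emph{low} if no fresh neighbor of $v$ has a neighbor in $W_0$. The next lemma is in the spirit of the fact, proved in~\cite{KLLZ}, that in a saturated critical bigraph no vertex of $Y$ misses exactly one or two vertices of $X$.

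\begin{lemma}\label{three}
If $L\ne\emptyset$, then there are three low vertices, no two of which have a fresh common neighbor.
\end{lemma}

\begin{proof}
Call such a triple \emph{good}. Some big vertex lies outside $\cF$. So if $v\in X\cap V(\cF)$ is not low, then there is a path of length $1$ or $3$ from $v$ to $B$ that meets $\cF$ only in $v$.

A \emph{rearrangement} is a frame with vertex set $V(\cF)$ and exactly one open path. Its \emph{end} is the last vertex of that path. By Lemma~\ref{noclosed}, the end of every rearrangement is low.

Since $|W_0|\ge n-51>18\cdot15+2$, there are two vertices $u,u'\in W_0$ that are adjacent to no small vertex of $\cF$. Every common neighbor of a low vertex $v$ with $u$ or $u'$ is big. A cycle based on $\{v,u,u'\}$ therefore shows that $v$ has two big neighbors. If $v$ is the end of a rearrangement, then by Lemma~\ref{noclosed} each big neighbor of $v$ is either on the open path or an inner vertex of a closed path.

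In the following cases we consider all rearrangements whose open path $Q$ is as short as that of $\cF$. We denote the first vertex of $Q$ by $y_0$ and its end by $v$.

\textbf{Case 1:} In some such rearrangement, $v$ has a big neighbor $y$ that is an inner vertex of a closed path. Deleting $y$ leaves three open paths, whose ends are all adjacent to $y$. Joining any two of them through $y$ gives a rearrangement, so all three ends are low. If two of the ends had a fresh common neighbor, we could join them through it and close the third path with $y$. This contradicts Lemma~\ref{noclosed}, so the three ends form a good triple.

\textbf{Case 2:} In some such rearrangement, $v$ has two big neighbors $y_1,y_2$ on $Q-y_0$. Write $Q=y_0\dots c\,y_1c_1\dots y_2c_2\dots v$, where dots denote subpaths of $Q$. If $c$ were not low, we could extend $y_0\dots c$ to a closed path, and obtain a frame with the shorter open path $y_1\dots v$. So $c$ is low. The open paths $y_0\dots y_iv\dots c_i$ show that $c_1$ and $c_2$ are low.

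A fresh common neighbor $w$ of two of $c,c_1,c_2$ would let us replace $Q$ by one of the closed paths
\[
y_0\dots c\,w\,c_1\dots v\,y_1,\qquad
y_0\dots c\,w\,c_2\dots v\,y_1\dots y_2,\qquad
y_0\dots y_1v\dots c_2\,w\,c_1\dots y_2.
\]
So $\{c,c_1,c_2\}$ is good.

\textbf{Case 3:} Neither of the previous cases holds. Then $v\sim y_0$, and $K=Q+vy_0$ is a cycle with at least two big vertices. Orient $K$. For each big vertex of $K$, each of its two neighbors along $K$ is the end of a rearrangement whose open path spans $K$.

If the successors of two big vertices of $K$ had a fresh common neighbor, we could replace $Q$ by a closed path between those two big vertices. So if $K$ has three big vertices, then their successors form a good triple. We may therefore write
\[
K=y\,r_1\dots r_2\,y'\,r_3\dots r_4\,y,
\]
where $y,y'$ are the only big vertices of $K$, and possibly $r_1=r_2$ or $r_3=r_4$. Each $r_i$ is low. Since Case 1 does not hold, its big neighbors are exactly $y$ and $y'$.

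In a cycle based on $\{u,r_1,r_3\}$, the neighbors of $u$ must be $y$ and $y'$. Hence $r_1$ and $r_3$ have a small common neighbor $z$. We have just seen that $z$ is not fresh, so it lies in $V(\cF)$.

Suppose $z$ lies on a closed path, between $c$ and $c'$. Delete $z$, and replace $Q$ by the paths $y'r_2\dots r_1$ and $yr_4\dots r_3$. We obtain four open paths, whose ends $c,c',r_1,r_3$ are all adjacent to $z$. No two of these ends have a fresh common neighbor, since the other two could be joined through $z$. Extending the path that ends at $c'$ by $z\,r_1\dots r_2\,y'r_3\dots r_4\,y$ gives a rearrangement with end $c$. So $c$ is low, and likewise $c'$. Thus $\{c,c',r_1\}$ is good.

Finally, suppose $z$ lies on $K$. By symmetry, $r_1\dots r_2=r_1\dots c\,z\,c'\dots r_2$. The open path $y\,r_4\dots r_3\,z\,c'\dots r_2\,y'r_1\dots c$ shows that $c$ is low. A fresh common neighbor $w$ of two of $c,r_2,r_4$ would let us replace $Q$ by one of the closed paths
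\begin{gather*}
y\,r_1\dots r_2\,w\,r_4\dots r_3\,y',\qquad
y\,r_1\dots c\,w\,r_2\dots c'z\,r_3\dots r_4\,y',\\
y\,r_1\dots c\,w\,r_4\dots r_3\,z\,c'\dots r_2\,y'.
\end{gather*}
So $\{c,r_2,r_4\}$ is good.
\end{proof}

\subsection[Proof of the main theorem]{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be the counterexample of the previous subsection. In each of two cases we contradict $m\le6\delta-1200$.

\textbf{Case 1:} $L=\emptyset$. Let $H=G-B$. Then $\tau(H)\ge n-b$: for sets with at least three elements this follows from~\eqref{snp}, and for smaller sets it follows from $b\ge2$. If $n-b\le5$, then Lemma~\ref{paths} gives a path cover of $H$ with at most $b$ paths. The vertices of $B$ are adjacent to all of $X$, so they join these paths into a cycle based on $X$. Hence $b\le n-6$, and $\delta-b\ge5$.

Each vertex of $A$ has at least $\delta-b$ small neighbors. By Lemma~\ref{structure}, at most $10\cdot15$ edges join $A$ to small vertices of $C$. No vertex outside $C$ has two neighbors in $A$. Using~\eqref{range}, we obtain
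\[
m\ge(n-1)+5(n-4)-150=6n-171\ge6\delta-177.
\]

\textbf{Case 2:} $L\ne\emptyset$. Let $D$ consist of $A\cap W_0$ and the three vertices given by Lemma~\ref{three}. Let $Y_0=Y(C)\cup Y(\cF)$. Every vertex of $Y-Y_0$ is fresh and lies outside $\hN(A)$, so it has at most one neighbor in $D$.

We have $|A\cap W_0|\ge n-55$, and each vertex of this set has at least $\delta-b\ge2$ small neighbors. Each of the other three vertices of $D$ has at least $\delta-14$ small neighbors. The set $Y_0$ contains at most $18$ small vertices, each of degree at most $15$. Therefore
\[
m\ge(n-1)+2(n-55)+3(\delta-14)-270=3n+3\delta-423\ge6\delta-426.\qedhere
\]
\end{proof}

\end{document}
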